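# A short construction of minimal surfaces of Costa-Hoffman-Meeks type in hyperbolic space.

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of the theorem of Jiménez Grande and Smith that hyperbolic space contains embedded minimal surfaces of every positive genus, with 3 ends, modelled on the Costa-Hoffman-Meeks surfaces. Apart from the classical description of these surfaces, only textbook results are used.

**Key Words:** Minimal surfaces, hyperbolic space, Costa-Hoffman-Meeks surfaces, maximum principle

**AMS Subject Classification:** 53A10

# 1 - Introduction.

**1.1 - Introduction and main result.** The surfaces discovered by Costa [2] and Hoffman & Meeks [5] have served as building blocks for minimal surfaces in several geometries. Hauswirth & Pacard [4] used them to add handles to Riemann's examples, Morabito [13] transplanted them to $\mathbb H^2\times\mathbb R$, and Smith [18] built translating solitons out of them. In hyperbolic space $\mathbb H^3$, minimal surfaces of arbitrary finite topology were obtained by Oliveira & Soret [16] and by Martín & White [9], and analogues of the Costa-Hoffman-Meeks surfaces were constructed by Jiménez Grande & Smith in [6].

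The argument of [6], which to our knowledge is the only one in the literature, is long. Rotational ends are grafted onto a small Costa-Hoffman-Meeks surface at a carefully chosen intermediate scale. The Jacobi operator is then inverted, modulo nine auxiliary parameters, in a mixed Hölder-Sobolev norm, by an iteration whose estimates come from [18]. The argument also depends on the computation of the nullity of the Costa-Hoffman-Meeks surfaces by Nayatani [14], [15] and Morabito [12]. In this paper we prove the same theorem without any of these ingredients.

In order to state it, we identify $\mathbb H^3$ with $\mathbb R^3$ by means of Fermi coordinates about a geodesic, in which the metric is

$$dr^2+\sinh^2(r)d\theta^2+\cosh^2(r)d\tau^2. \tag{1.1}$$

The horizontal planes $\{\tau=\text{const}\}$ are totally geodesic. We write $B(r_0)$ for the solid cylinder $\{r\leq r_0\}$. Let $\Sigma_g\subset\mathbb R^3$ be the Costa-Hoffman-Meeks surface of genus $g$, and let $G$ be its symmetry group, which has order $4(g+1)$. The subgroup generated by the reflections in vertical planes is called the group of *horizontal symmetries*. We prove

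**Theorem A**

*Let $g\geq1$ be an integer and let $0<\eta\leq1$. If $\Lambda$ is large enough, then whenever $\epsilon,R>0$ satisfy*

$$\epsilon R^{5-2\eta}\leq\frac1\Lambda\quad\text{and}\quad\epsilon R^{5-\eta}\geq\Lambda, \tag{1.2}$$

*$\mathbb H^3$ contains a complete, properly embedded minimal surface $\Sigma$, of genus $g$ and with 3 ends, such that*

*(1) $\Sigma$ is invariant under $G$, and in particular under the horizontal symmetries;*

*(2) $\Sigma\setminus B(\epsilon R)$ is the disjoint union of three ends, all of which converge to the plane $\{\tau=0\}$ as $\Lambda\to\infty$; and*

*(3) $\Sigma\cap B(2\epsilon R)$, dilated by $1/\epsilon$, converges to $\Sigma_g$ as $\Lambda\to\infty$.*

**Remark:** Theorem A follows from Theorems 5.1.1, 5.2.1 and 5.2.2. The last of these gives rates of convergence, and also allows $B(r_0)$ to be read as the geodesic ball about the origin.

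**Remark:** The surface $\Sigma$ is constructed for every small $\epsilon$ and does not depend on $R$. Each of its ends is asymptotic to a horizontal totally geodesic plane.

**1.2 - Techniques.** As in [6], we rescale $\mathbb H^3$ by $1/\epsilon$, so that its metric converges locally to the euclidean one, and we move the ends vertically. The difficulty is that this convergence is not uniform along the ends. Two observations deal with it.

The first concerns the choice of unknown. Let $\rho=\sinh(r)/\epsilon$. We write the height of an end as an explicit radial function plus $f/\cosh^2(r)$. The minimal surface equation then reads $Lf=O(\rho^{-2})$, where the linear operator $L$ satisfies

$$L(2-\rho^{-1})\leq-\rho^{-1}$$

*for every $\epsilon$*. This one bounded barrier controls the whole of each end, so the euclidean and hyperbolic regions never need to be distinguished. The only possible obstruction to a uniform inverse is then a bounded Jacobi field of $\Sigma_g$.

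The second is that no such field respects the full group $G$. This is known: it follows from the work of Nayatani and Morabito, and was recently used in this way by Kozyrev [8] for a free boundary problem. We give instead a short direct proof, valid in every genus, from the fact that the Gauss image of a fundamental domain is a lune with a slit. The method of cutting a spherical domain into pieces is due to Montiel & Ros [11], and Gauss images are used for the same purpose on Scherk-type surfaces in [7] and [1]. The compactness argument of Section 4.2 is a standard device of gluing theory (cf. [10]).

**1.3 - Overview.** In Section 2, we compute the equation of an end and exhibit the barrier.

In Section 3, we define the family of candidate surfaces and estimate their mean curvature.

In Section 4, we rule out symmetric Jacobi fields and invert the linearised operator.

In Section 5, we apply the contraction principle and prove embeddedness and convergence.

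Conventions and the textbook results that we use are listed in Appendix A.

# 2 - Graphical ends in hyperbolic space.

**2.1 - The rescaled metrics.** Let $(\rho,\theta,x_3)$ be cylindrical coordinates of $\mathbb R^3$. For $\epsilon\geq0$, set

$$V:=\sqrt{1+\epsilon^2\rho^2},\qquad \overline g^\epsilon:=V^{-2}d\rho^2+\rho^2d\theta^2+V^2dx_3^2 .$$

Since $V^{-2}d\rho^2=d\rho^2-\epsilon^2V^{-2}(\rho\,d\rho)^2$, this is a smooth family of metrics over $\mathbb R^3$, and $\overline g^0$ is euclidean. For $\epsilon>0$, the substitution

$$\sinh(r)=\epsilon\rho,\qquad\tau=\epsilon x_3 \tag{2.1}$$

turns $\epsilon^2\overline g^\epsilon$ into (1.1). It therefore suffices to find minimal surfaces for $\overline g^\epsilon$.

Over $\{\rho\geq1\}$, we write $t:=\log(\rho)$ and $s:=1-V^{-2}$, so that

$$V_t=sV,\qquad s_t=2s(1-s),\qquad 0\leq s\leq\min(1,\epsilon\rho,\epsilon^2\rho^2). \tag{2.2}$$

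In this section, gradients, divergences and lengths refer to the metric $h:=dt^2+V^2d\theta^2$, which has the orthonormal frame $D_1:=\partial_t$, $D_2:=V^{-1}\partial_\theta$. We denote by $\mathcal Df$ the list of seven functions $(f,D_if,D_iD_jf)$. The role of the logarithm will be played by

$$\zeta(t):=\int_0^t(1+\epsilon^2e^{2t'})^{-3/2}dt' .$$

Thus $\zeta_t=V^{-3}$, and $\zeta=t$ when $\epsilon=0$.

**2.2 - The mean curvature of an end.**

**Lemma 2.2.1**

*Let $a,c\in\mathbb R$. The mean curvature $H$, with respect to $\overline g^\epsilon$, of the graph of $u:=a+c\zeta+V^{-2}f$ satisfies*

$$\rho^2V^{-1}H=Lf+\rho^{-2}Q(V^{-1},\rho^{-2},c,\mathcal Df), \tag{2.3}$$

*where $Q$ is a smooth function over $[0,1]^2\times\mathbb R\times\mathbb R^7$ which does not depend on $\epsilon$, and*

$$Lf:=f_{tt}+V^{-2}f_{\theta\theta}-sf_t-2s(2-s)f .$$

**Proof:** Set $p:=V^2\nabla u$ and $W:=\sqrt{1+\rho^{-2}|p|^2}$. The horizontal part of $\overline g^\epsilon$ is $\rho^2V^{-2}h$. The graph therefore has area element $W\rho^2V^{-2}dA_h$, and the normal component of $\partial_{x_3}$ is $V/W$. For a compactly supported variation $\dot u$, the first variation of area is thus equal both to $\int\langle p/W,\nabla\dot u\rangle dA_h$ and to $-\int H\rho^2V^{-1}\dot u\,dA_h$. Hence

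$$\rho^2V^{-1}H=\operatorname{div}\Big(\frac pW\Big)=\operatorname{div}(p)-\rho^{-2}\left(\frac{|p|^2\operatorname{div}(p)}{W(1+W)}+\frac{\langle p,\nabla|p|^2\rangle-2p_1|p|^2}{2W^3}\right).$$

Here the components of $p$ in the frame $(D_1,D_2)$ are

$$p_1=cV^{-1}-2sf+D_1f,\qquad p_2=D_2f. \tag{2.4}$$

By (2.2), $\operatorname{div}(p)=D_1p_1+sp_1+D_2p_2=Lf$. By (2.2) again, the $p_j$ and the $D_ip_j$ are fixed polynomials in $V^{-1}$, $c$ and $\mathcal Df$, and the result follows. $\square$

Our barrier is the function $b:=2-\rho^{-1}$. Over $\{\rho\geq1\}$ it satisfies $1\leq b\leq2$ and, for all $\epsilon$,

$$Lb=-(1+s)\rho^{-1}-2s(2-s)b\leq-\rho^{-1}. \tag{2.5}$$

# 3 - The perturbation family.

**3.1 - The Costa-Hoffman-Meeks surface.** Set $n:=g+1$. Let $\overline S$ be the compact Riemann surface, of genus $g$, of the curve

$$w^n=z^{n-1}(z^2-1),$$

and let $S$ be the complement of the three points over $z=\pm1,\infty$. By [2] and [5], $\Sigma_g$ is the image of a proper, conformal, minimal embedding $X:S\to\mathbb R^3$ with the following properties.

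(i) Its unit normal $N$ has stereographic projection $\gamma/w$, for some constant $\gamma>0$.

(ii) The maps $\kappa(z,w):=(\overline z,\overline w)$ and $\lambda(z,w):=(-z,e^{i\pi(n-1)/n}w)$ are induced respectively by reflection in the plane $\{x_2=0\}$, and by a rotation about the $x_3$-axis followed by reflection in $\{x_3=0\}$. They generate $G$.

(iii) The part $S_T$ of $S$ where $\rho\leq T$ is compact for all $T$. For some $\rho_0\geq1$, the part where $\rho\geq\rho_0$ consists of three graphs

$$x_3=\sigma(a+ct+v). \tag{3.1}$$

Here, on each end, $\sigma=\pm1$ is the sign of $\langle N,e_3\rangle$, $a$ and $c$ are constants, and $v$ is $O(\rho^{-2})$ together with all its derivatives in $(t,\theta)$. The logarithmic growth $\sigma c$ is positive on the top end, zero on the middle end and negative on the bottom end.

Formula (3.1) is the usual expansion of an embedded end of finite total curvature (cf. [17]). Its term of order $\rho^{-1}$ vanishes because each end is preserved by the rotation $\lambda^2$.

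We call a function $f$ over $S$ *symmetric* when $f\circ\kappa=f$ and $f\circ\lambda=-f$. Both generators fix the point $z=0$, where $N$ is vertical, so $\kappa$ preserves the vector field $N$ and $\lambda$ reverses it. Thus $f$ is symmetric exactly when $fN$ is $G$-invariant.

**3.2 - The candidate surfaces.** Fix a smooth vector field $Z$ along $X$ such that $\langle Z,N\rangle>0$ everywhere and $Z=\sigma e_3$ for $\rho\geq\rho_0$. By averaging, we may suppose that $Z$ transforms under $G$ as $N$ does. Then $\langle X,Z\rangle$ is symmetric, and hence so are $a$, $c$ and $v$, viewed as functions over the union of the ends.

Set $\rho_1:=3\rho_0$. Let $\chi=\chi(\rho)$ be a smooth function with values in $[0,1]$, equal to $0$ for $\rho\leq2\rho_0$ and to $1$ for $\rho\geq\rho_1$. For a function $f$ over $S$, define

$$X_{\epsilon,f}:=X+\Big(\chi\big(c(\zeta-t)-sv\big)+V^{-2}f\Big)Z. \tag{3.2}$$

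Then $X_{0,0}=X$, and for $\rho\geq\rho_1$ the ends of $X_{\epsilon,f}$ are the graphs $x_3=\sigma u$, where

$$u=a+c\zeta+V^{-2}(v+f). \tag{3.3}$$

Let $H_{\epsilon,f}$ be the mean curvature of $X_{\epsilon,f}$ with respect to $\overline g^\epsilon$ and the normal on the side of $Z$. With $\hat\rho:=1-\chi+\chi\rho$, define

$$\mathcal H_\epsilon(f):=\hat\rho^2V^{-1}H_{\epsilon,f}.$$

Since $G$ acts by isometries of $\overline g^\epsilon$, the operator $\mathcal H_\epsilon$ commutes with $f\mapsto f\circ\kappa$ and $f\mapsto-f\circ\lambda$, and the image of $X_{\epsilon,f}$ is $G$-invariant whenever $f$ is symmetric. Since $x_3\mapsto-x_3$ is also an isometry, Lemma 2.2.1 applies to each end and yields, for $\rho\geq\rho_1$,

$$\mathcal H_\epsilon(f)=L(v+f)+\rho^{-2}Q\big(V^{-1},\rho^{-2},c,\mathcal D(v+f)\big). \tag{3.4}$$

**3.3 - Estimates for the mean curvature.** About each point $(t_*,\theta_*)$ of the ends with $\rho\geq\rho_1$, we use the chart

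$$(y_1,y_2):=\big(t-t_*,\,V(t_*)(\theta-\theta_*)\big)\in\,]-1,1[^2 .$$

In it, $D_1=\partial_{y_1}$ and $D_2=(V(t_*)/V)\partial_{y_2}$. By (2.2), the functions $s$, $V^{-1}$ and $(V(t_*)/V)^{\pm1}$ are bounded with all their derivatives, independently of $\epsilon$ and of the chart. In particular, $L$ is uniformly elliptic with uniformly smooth coefficients.

Fix $\alpha\in\,]0,1[$. We define the $C^{m,\alpha}$ norm of a function as the supremum of its $C^{m,\alpha}$ norms over these charts and over a fixed finite atlas of $S_{2\rho_1}$. For functions over $S$, or over $S_T$ with $T\geq2\rho_1$, we set

$$\|f\|_2:=\|f\|_{C^{2,\alpha}},\qquad\|f\|_0:=\|\hat\rho f\|_{C^{0,\alpha}}.$$

Let $J_\epsilon$ be the linearisation of $\mathcal H_\epsilon$ at $0$, and write

$$\mathcal H_\epsilon(f)=\mathcal H_\epsilon(0)+J_\epsilon f+\mathcal R_\epsilon(f).$$

**Lemma 3.3.1**

*There exists $\delta>0$, independent of $T$, such that, whenever $\epsilon,\|f\|_2,\|f'\|_2\leq\delta$, the map $X_{\epsilon,f}$ is an immersion and*

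*(1) $\|\mathcal H_\epsilon(0)\|_0\lesssim\epsilon$;*

*(2) $\|\mathcal R_\epsilon(f)-\mathcal R_\epsilon(f')\|_0\lesssim(\|f\|_2+\|f'\|_2)\|f-f'\|_2$;*

*(3) $J_\epsilon$ is uniformly elliptic, its coefficients are uniformly bounded in $C^{0,\alpha}$, and those of $J_\epsilon-L$ are $O(\rho^{-2})$ over the ends; and*

*(4) as $\epsilon\to0$, the coefficients of $J_\epsilon$ converge smoothly over compact sets to those of*

$$J_0f=\hat\rho^2(\Delta+|A|^2)(\langle Z,N\rangle f),$$

*where $\Delta$ and $A$ are the Laplacian and the shape operator of $X$.*

**Proof:** Over any fixed compact set, and for small $\epsilon$ and $f$, the map $X_{\epsilon,f}$ is an immersion transverse to $Z$, and $\mathcal H_\epsilon(f)$ is a smooth function of $\epsilon$, of the point and of the $2$-jet of $f$. As $X$ is minimal, $\mathcal H_0(0)=0$ and $J_0$ is given by the usual formula for the variation of mean curvature. This proves (4), and it proves the other assertions over compact sets.

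Over the ends, $X_{\epsilon,f}$ is a graph and we use (3.4). All the arguments of $Q$ are uniformly bounded in $C^{0,\alpha}$. The functions $\rho^2(J_\epsilon-L)f$ and $\rho^2\mathcal R_\epsilon(f)$ are respectively the linear term and the remainder in the Taylor expansion of $Q$ in its last argument about $\mathcal Dv$. This gives (2) and (3).

To prove (1), regard $k:=V^{-1}$ as an independent variable in $[0,1]$. Both $Lv$ and $\mathcal Dv$ are linear combinations of $v$ and its $(t,\theta)$-derivatives, with coefficients that are fixed polynomials in $k$. By the decay of $v$,

$$\rho^2\mathcal H_\epsilon(0)=E(k,t,\theta),$$

where $E$ does not depend on $\epsilon$ and is bounded with all its derivatives. Taking $\epsilon=0$ shows that $E(1,\cdot,\cdot)=0$. Hence $E=(1-k)E'$, where $E'$ is also bounded with all its derivatives. By (2.2), both $1-V^{-1}$ and its $t$-derivative $sV^{-1}$ lie between $0$ and $s\leq\epsilon\rho$. It follows that $\rho\mathcal H_\epsilon(0)=\rho^{-1}(1-V^{-1})E'$ is $O(\epsilon)$ in $C^1$, as required. $\square$

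# 4 - Inverting the Jacobi operator.

**4.1 - Symmetric Jacobi fields.**

**Lemma 4.1.1**

*If $\phi$ is a bounded, symmetric solution of $\Delta\phi+|A|^2\phi=0$ over $S$, then $\phi=0$.*

**Proof:** Since $|A|^2=|dN|^2$, the equation is conformally invariant. Since $N$ is smooth over $\overline S$, $\phi$ extends to a smooth solution over $\overline S$ by A.2(4). The map $\lambda^2$ generates the deck group of $z$. Symmetric functions are therefore the functions of $z$ such that $f(\overline z)=f(z)=-f(-z)$. They vanish on the imaginary axis and are determined by their values over the first quadrant, $4n$ copies of which tile $\overline S$.

Over this quadrant, using principal branches, set

$$\xi=x+iy:=\log(w/\gamma)=\frac{n-1}{n}\log(z)+\frac1n\log(z^2-1)-\log(\gamma).$$

As a function of $\omega:=z^2$ in the upper half-plane, this is the Schwarz-Christoffel map with

$$\frac{d\xi}{d\omega}=\frac{(n+1)\omega-(n-1)}{2n\,\omega(\omega-1)}.$$

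On the intervals $\omega>1$, $0<\omega<1$ and $\omega<0$, the function $y$ is equal to $0$, $\pi/n$ and $\beta:=(n+1)\pi/(2n)$ respectively. On the first and third, $x$ sweeps out $\mathbb R$. On the second, it rises from $-\infty$ to a maximum and then returns. Thus $\xi$ maps the quadrant conformally onto the strip $\mathbb R\times]0,\beta[$, slit along a half-line at height $\pi/n$, and the imaginary axis corresponds to $\{y=\beta\}$. Prolonging the slit cuts this domain $\Omega$ into the two strips

$$\Omega_1:=\mathbb R\times]0,\pi/n[,\qquad\Omega_2:=\mathbb R\times]\pi/n,\beta[.$$

The Gauss map $e^{-\xi}$ pulls the round metric back to $\operatorname{sech}^2(x)|d\xi|^2$. The quadratic form of the Jacobi equation over $U\subseteq\Omega$ is therefore

$$q_U(f):=\int_U\big(f_x^2+f_y^2-2\operatorname{sech}^2(x)f^2\big)\,dxdy.$$

For $f\in H^1(\mathbb R)$, integration by parts gives

$$\int_{\mathbb R}\big(f_x^2-2\operatorname{sech}^2(x)f^2\big)dx=\int_{\mathbb R}\big(f_x+\tanh(x)f\big)^2dx-\int_{\mathbb R}f^2dx. \tag{4.1}$$

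Let $\psi:=\operatorname{sech}(x)\cos(\nu y)$, where $\nu:=\pi/(2\beta)=n/(n+1)$. This function is positive in $\Omega$ and, by (4.1),

$$q_\Omega(\psi)=(\nu^2-1)\int_\Omega\psi^2<0.$$

It has finite Dirichlet integral, and it vanishes on $\{y=\beta\}$ and as $|x|\to\infty$. It therefore extends to a continuous symmetric function in $H^1(\overline S)$. Choose $\mu\in\mathbb R$ so that $f:=\phi+\mu\psi$ satisfies $\int_{\Omega_1}f\operatorname{sech}^2(x)=0$. Testing the Jacobi equation over $\overline S$ against $\phi$ and $\psi$, we obtain

$$q_{\Omega_1}(f)+q_{\Omega_2}(f)=q_\Omega(f)=\mu^2q_\Omega(\psi)\leq0. \tag{4.2}$$

With the round metric, $\Omega_1$ is a lune of angle $\pi/n$. By repeated even reflection, $f|_{\Omega_1}$ extends to a function in $H^1(\mathbb S^2)$ of mean zero. The first non-zero eigenvalue of $\mathbb S^2$ is $2$, so $q_{\Omega_1}(f)\geq0$.

The strip $\Omega_2$ has width $(n-1)\pi/(2n)$, and $f$ vanishes on its upper edge. Wirtinger's inequality thus gives $\int_{\Omega_2}f_y^2\geq\frac{n^2}{(n-1)^2}\int_{\Omega_2}f^2$. In particular $f\in H^1(\Omega_2)$ and, by (4.1),

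$$q_{\Omega_2}(f)\geq\Big(\frac{n^2}{(n-1)^2}-1\Big)\int_{\Omega_2}f^2 .$$

Comparing with (4.2), we find that $\mu=0$ and that $\phi=f$ vanishes over $\Omega_2$. Being real analytic, $\phi$ vanishes identically. $\square$

**4.2 - The uniform estimate.** We work over the compact surfaces $S_T$. Let $\mathcal E_T$ be the space of symmetric $C^{2,\alpha}$ functions over $S_T$ which vanish on the boundary, with the norm $\|\cdot\|_2$. Let $\mathcal F_T$ be the space of symmetric $C^{0,\alpha}$ functions over $S_T$, with the norm $\|\cdot\|_0$.

**Theorem 4.2.1**

*There exist $\epsilon_0,T_0,C>0$ such that, for all $\epsilon\leq\epsilon_0$ and all $T\geq T_0$, the map $J_\epsilon:\mathcal E_T\to\mathcal F_T$ is an isomorphism whose inverse has norm at most $C$.*

**Proof:** By (2.5) and Lemma 3.3.1(3), there exists $\rho_2\geq2\rho_1$, independent of $\epsilon$, such that $J_\epsilon b\leq-1/(2\rho)$ for $\rho\geq\rho_2$. Given $T>\rho_2$ and $f\in\mathcal E_T$, set

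$$m:=\sup_{S_{\rho_2}}|f|+2\|J_\epsilon f\|_0 .$$

Over the three annuli $\{\rho_2\leq\rho\leq T\}$ we have $J_\epsilon(mb\pm f)\leq0$, and on their boundaries $mb\pm f\geq0$. By the maximum principle A.2(2), $|f|\leq mb\leq2m$ over these annuli. The Schauder estimates A.2(1) hold uniformly in our charts, in which $\partial S_T$ is a coordinate line. Hence

$$\|f\|_2\lesssim\sup_{S_{\rho_2}}|f|+\|J_\epsilon f\|_0. \tag{4.3}$$

We claim that $\|f\|_2\lesssim\|J_\epsilon f\|_0$ for small $\epsilon$ and large $T$. Otherwise, there exist $\epsilon_j\to0$, $T_j\to\infty$ and $f_j\in\mathcal E_{T_j}$ with $\|f_j\|_2=1$ and $\|J_{\epsilon_j}f_j\|_0\to0$. A subsequence converges in $C^2$ over compact sets to a bounded, symmetric function $f$ over $S$, which is non-zero by (4.3). By Lemma 3.3.1(4), $\langle Z,N\rangle f$ is a non-zero, bounded, symmetric Jacobi field. This contradicts Lemma 4.1.1 and proves the claim.

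It remains to prove surjectivity. For large $\mu$, the Dirichlet problem for $J_\epsilon-\mu$ over $S_T$ is uniquely solvable by A.2(3). By uniqueness, symmetric data have symmetric solutions. Thus $J_\epsilon:\mathcal E_T\to\mathcal F_T$ is a compact perturbation of an isomorphism. Being injective, it is also surjective. $\square$

# 5 - Existence and embeddedness.

**5.1 - The contraction principle.**

**Theorem 5.1.1**

*For all sufficiently small $\epsilon>0$, there exists a smooth, symmetric function $f_\epsilon$ over $S$ such that $\mathcal H_\epsilon(f_\epsilon)=0$ and $\|f_\epsilon\|_2\lesssim\epsilon$.*

**Proof:** For $T\geq T_0$, consider the map $\Phi(f):=-J_\epsilon^{-1}\big(\mathcal H_\epsilon(0)+\mathcal R_\epsilon(f)\big)$, defined over the ball of radius $\delta$ in $\mathcal E_T$. By Lemma 3.3.1 and Theorem 4.2.1, there exists $C$, independent of $\epsilon$ and $T$, such that

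$$\|\Phi(0)\|_2\leq C\epsilon,\qquad\|\Phi(f)-\Phi(f')\|_2\leq C(\|f\|_2+\|f'\|_2)\|f-f'\|_2 .$$

If $2C\epsilon\leq\delta$ and $8C^2\epsilon\leq1$, then $\Phi$ is a contraction of the closed ball of radius $2C\epsilon$. Its fixed point solves $\mathcal H_\epsilon(f)=0$ over $S_T$. Now keep $\epsilon$ fixed and let $T\to\infty$. By the Arzelà-Ascoli theorem, a subsequence of these solutions converges in $C^2$ over compact sets to a symmetric solution $f_\epsilon$ over $S$ with $\|f_\epsilon\|_2\leq2C\epsilon$. It is smooth by elliptic regularity. $\square$

**5.2 - The geometry of the solution.** Write $X_\epsilon:=X_{\epsilon,f_\epsilon}$, and let $\Sigma\subset\mathbb H^3$ be its image under (2.1). This surface is minimal and $G$-invariant. By (3.3) and (2.4), for $\rho\geq\rho_1$ its ends $x_3=\sigma u$ satisfy

$$|u-a-c\zeta|\lesssim V^{-2},\qquad|p|=V^2|\nabla u|\lesssim1. \tag{5.1}$$

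**Theorem 5.2.1**

*For all sufficiently small $\epsilon>0$, $X_\epsilon$ is a proper embedding. In particular, $\Sigma$ is complete, has genus $g$ and has 3 ends. Each end is asymptotic to a horizontal plane.*

**Proof:** By (5.1), the heights of the three ends are $\sigma c\zeta+O(1)$, uniformly in $\epsilon$, and the three values of $\sigma c$ are distinct. The function $\zeta$ is increasing and converges pointwise to $t$ as $\epsilon\to0$. There therefore exists $\rho_3\geq\rho_1$ such that, for all small $\epsilon$, the three graphs are disjoint over $\{\rho\geq\rho_3\}$.

Over the compact set $S_{\rho_3}$, $X_\epsilon$ converges in $C^1$ to the embedding $X$, and so it is an embedding for small $\epsilon$. Points with $\rho\geq\rho_0$ move only vertically, and the others move by $O(\epsilon)$. The image of $S_{\rho_3}$ thus lies in $\{\rho\leq\rho_3\}$, and that of its complement in $\{\rho>\rho_3\}$. Hence $X_\epsilon$ is injective. It is proper because it preserves $\rho$ outside a compact set.

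Finally, $\zeta_t\leq(\epsilon\rho)^{-3}$, so $0\leq\zeta(\infty)-\zeta\leq(\epsilon\rho)^{-3}$. The $\overline g^\epsilon$-distance from a point of an end to the plane $x_3=\sigma(a+c\zeta(\infty))$ is at most $V|u-a-c\zeta(\infty)|$. By (5.1), this tends to zero as $\rho\to\infty$. $\square$

It remains to prove items (2) and (3) of Theorem A. For $\Lambda\geq1$, (1.2) gives $R^\eta\geq\Lambda^2$, and so, since $\eta\leq1$,

$$R\geq\Lambda^2,\qquad\epsilon R^3\leq1/\Lambda. \tag{5.2}$$

In particular, $R\to\infty$ and $\epsilon R\to0$ as $\Lambda\to\infty$, and $\Sigma$ is defined for all large $\Lambda$.

**Theorem 5.2.2**

*Suppose that (5.2) holds with $\Lambda$ sufficiently large. Then*

*(1) $\Sigma\setminus B(\epsilon R)$ consists of three disjoint graphs over annular domains of the plane $\{\tau=0\}$, with heights $O(\epsilon\log(1/\epsilon))$ and gradients $O(1/R)$; and*

*(2) the dilate of $\Sigma\cap B(2\epsilon R)$ by $1/\epsilon$ is parametrised, over a domain between $S_R$ and $S_{3R}$, by a map which differs from $X$ by $O(\epsilon)$ in $C^2$.*

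*As $\Lambda\to\infty$, the convergence is smooth over compact subsets of the punctured plane in (1), and over compact subsets of $S$ in (2). The same holds if $B(r_0)$ denotes the geodesic ball of radius $r_0$ about the origin.*

**Proof:** The region $\{r>\epsilon R\}$ is $\{\rho>\sinh(\epsilon R)/\epsilon\}$, and here $\rho\geq R\geq\rho_3$. In this region, $\Sigma$ is therefore the disjoint union of the three graphs $\tau=\epsilon\sigma u$. Since $\zeta_t\leq\min(1,(\epsilon\rho)^{-3})$, we have $\zeta\leq\log(1/\epsilon)+1$, and the height estimate follows from (5.1). With respect to the hyperbolic metric of the plane, the gradient of $\tau$ has length $|p|/(\rho V)\lesssim1/R$. This proves (1).

Next, $\Sigma\cap B(2\epsilon R)$ is the image of $S_T$, where $T=\sinh(2\epsilon R)/\epsilon\in[2R,3R]$. Over $S_{3R}$, $V$ is bounded, and $s$ and $\chi(\zeta-t)$ are $O(\epsilon^2R^2)$ in $C^2$. By (3.2), $X_\epsilon-X$ is thus $O(\epsilon+\epsilon^2R^2)$ in $C^2$. The dilated Fermi coordinates $(r/\epsilon,\theta,\tau/\epsilon)$ differ from $(\rho,\theta,x_3)$ only through

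$$r/\epsilon=\operatorname{arcsinh}(\epsilon\rho)/\epsilon=\rho+O(\epsilon^2\rho^3).$$

This contributes a further $O(\epsilon^2R^3)$ in $C^2$, and (2) follows from (5.2). In both cases, smooth convergence follows by elliptic regularity.

Finally, the distance $d$ to the origin satisfies $\cosh(d)=\cosh(r)\cosh(\tau)=V\cosh(\tau)$. Along each end, $|u|\lesssim\log(\rho)$ and $|p|\lesssim1$, so that

$$\partial_t\log\cosh(d)=s+\epsilon\tanh(\epsilon u)u_t\geq\epsilon^2V^{-2}\big(\rho^2-|u||p|\big)>0$$

for $\rho$ beyond a fixed radius. The rest of $\Sigma$ lies within distance $O(\epsilon)$ of the origin. Since $r\leq d\leq r+|\tau|$, for $j\in\{1,2\}$ the sphere of radius $j\epsilon R$ meets $\Sigma$ in exactly one closed curve around each end, along which $\rho=jR+O(\log R)$. The preceding estimates therefore apply equally to balls. $\square$

This completes the proof of Theorem A.

# A - Conventions and standard results.

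**A.1 - Conventions.**

(1) The genus is fixed throughout. The constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $\epsilon$, $R$, $\Lambda$, $T$ or the variable functions $f$ and $f'$.

(2) Mean curvature means the sum of the principal curvatures. Its sign is such that, for a euclidean graph with upward normal, it is the Laplacian of the height to first order.

**A.2 - Elliptic theory.** Let $P$ be a second order linear operator with $C^{0,\alpha}$ coefficients and positive definite leading part. Besides interior regularity, we use the following facts (cf. Chapters 3 and 6 of [3] for the first three).

(1) Let $f$ be $C^{2,\alpha}$ over a disk, or over a half-disk on whose flat side it vanishes. Over a smaller concentric disk or half-disk, its $C^{2,\alpha}$ norm is at most $C(\|f\|_{C^0}+\|Pf\|_{C^{0,\alpha}})$. The constant depends only on $\alpha$, the radii, the ellipticity constant and the $C^{0,\alpha}$ norms of the coefficients.

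(2) Over a compact surface with boundary, suppose that some function $b>0$ satisfies $Pb<0$. If $Pf\leq0$, and if $f\geq0$ on the boundary, then $f\geq0$. Otherwise, for some $m>0$, the function $f+mb$ would have an interior minimum equal to zero, at which $P(f+mb)\geq0$, and this is absurd.

(3) Over a compact surface with smooth boundary, and for large $\mu$, $P-\mu$ is an isomorphism from the space of $C^{2,\alpha}$ functions vanishing on the boundary onto $C^{0,\alpha}$.

(4) If $U$ is smooth over a disk, then every bounded solution of $\Delta\phi+U\phi=0$ over the punctured disk extends smoothly across the puncture. Likewise, a bounded function in $H^1_{\mathrm{loc}}$ of the punctured disk with finite Dirichlet integral belongs to $H^1$ of the disk.

# B - Bibliography.

[1] Carlotto A., Schulz M. B., Wiygul D., Infinitely many pairs of free boundary minimal surfaces with the same topology and symmetry group, arXiv:2205.04861

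[2] Costa C. J., Example of a complete minimal immersion in $\mathbb R^3$ of genus one and three embedded ends, *Bol. Soc. Brasil. Mat.* **15** (1984), 47–54

[3] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, Classics in Mathematics, Springer, 2001

[4] Hauswirth L., Pacard F., Higher genus Riemann minimal surfaces, *Invent. Math.* **169** (2007), 569–620

[5] Hoffman D., Meeks W. H. III, Embedded minimal surfaces of finite topology, *Ann. of Math.* **131** (1990), 1–34

[6] Jiménez Grande A., Smith G., On embedded minimal surfaces of Costa-Hoffman-Meeks type in hyperbolic space, arXiv:1805.12194

[7] Kapouleas N., Complete embedded minimal surfaces of finite total curvature, *J. Differential Geom.* **47** (1997), 95–169

[8] Kozyrev I., The Costa surface with a free-boundary hole: an embedded exterior free-boundary minimal surface with three ends, arXiv:2610.36741

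[9] Martín F., White B., Properly embedded, area-minimizing surfaces in hyperbolic 3-space, *J. Differential Geom.* **97** (2014), 515–544

[10] Mazzeo R., Pacard F., Constant mean curvature surfaces with Delaunay ends, *Comm. Anal. Geom.* **9** (2001), 169–237

[11] Montiel S., Ros A., Schrödinger operators associated to a holomorphic map, in *Global differential geometry and global analysis*, Lecture Notes in Math. **1481**, Springer, 1991, 147–174

[12] Morabito F., Index and nullity of the Gauss map of the Costa-Hoffman-Meeks surfaces, *Indiana Univ. Math. J.* **58** (2009), 677–707

[13] Morabito F., A Costa-Hoffman-Meeks type surface in $\mathbb H^2\times\mathbb R$, *Trans. Amer. Math. Soc.* **363** (2011), 1–36

[14] Nayatani S., Morse index of complete minimal surfaces, in *The problem of Plateau*, World Scientific, 1992, 181–189

[15] Nayatani S., Morse index and Gauss maps of complete minimal surfaces in Euclidean 3-space, *Comment. Math. Helv.* **68** (1993), 511–537

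[16] de Oliveira G., Soret M., Complete minimal surfaces in hyperbolic space, *Math. Ann.* **311** (1998), 397–419

[17] Schoen R., Uniqueness, symmetry, and embeddedness of minimal surfaces, *J. Differential Geom.* **18** (1983), 791–809

[18] Smith G., On complete embedded translating solitons of the mean curvature flow that are of finite genus, *Anal. PDE* **17** (2024), no. 4
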